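\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\m}{\mathsf m}

\begin{document}
\begin{frontmatter}
\title{Adjoint entropy of group actions and the entropy of two-sided ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $\Gamma$ be a countably infinite sofic group acting on an Abelian group $G$. It is proved that the entropy of the induced action on the profinite completion of $G$ is zero or infinite, and that the same holds for the Bohr compactification. For amenable $\Gamma$ it is determined which of the two values occurs. The main step in this determination is a formula for the entropy of $\Z\Gamma/I$, valid for every sofic group and every two-sided ideal $I$. When $\Gamma$ has no non-trivial finite normal subgroup, the formula involves only ordinary Mahler measures. As an application, a sofic group is shown to be amenable precisely when its Bernoulli shift has infinite adjoint entropy.
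\end{abstract}
\end{frontmatter}

\section{Introduction}

Algebraic entropy goes back to Adler, Konheim and McAndrew \cite{AKM}. Weiss \cite{W} and Peters \cite{Pe} showed that it equals the topological entropy of the Pontryagin dual. It is now available for actions of amenable groups and monoids \cite{DFG,DGV} and, through the work of Bowen \cite{Bo} and of Kerr and Li \cite{KL1}, for actions of sofic groups. Lind, Schmidt and Ward \cite{LSW} computed it for all quotient rings of $\Z[\Z^d]$ in terms of Mahler measures. For non-commutative groups, Deninger \cite{De}, Li and Thom \cite{LT} and Hayes \cite{H} obtained formulas for principal left ideals in terms of Fuglede--Kadison determinants.

Dikranjan, Giordano Bruno and Salce \cite{DGS} introduced the adjoint algebraic entropy of an endomorphism $\phi$ of an Abelian group $G$. This is the topological entropy of $\phi$ on the profinite completion of $G$ (see \cite{GB}). They proved that it is always zero or infinite, and that it vanishes exactly when $\phi$ is algebraic on every $G/pG$. Their proof rests on the structure theory of modules over the principal ideal domain $\F[X]$, which has no counterpart for general group rings.

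We show that the dichotomy does not depend on such a structure theory. Let $\Gamma$ be any countably infinite sofic group acting on $G$. Write $\ent^\star(G)$ and $\ent^b(G)$ for the entropies of the actions on the profinite completion and on the Bohr compactification of $G$. In Section \ref{dich} we prove that
$$\ent^\star(G),\ \ent^b(G)\in\{0,\infty\}.$$
The same proof applies to amenable monoids, so it includes the dichotomy of \cite{DGS}.

To decide between the two values one needs the entropy $h(\Z\Gamma/I)$ for a two-sided ideal $I$. Let $\Delta$ be the subgroup of the elements of $\Gamma$ having finitely many conjugates, and let $\pi:\Z\Gamma\to\Z\Delta$ delete the coefficients outside $\Delta$. In Section \ref{ideals} we prove, for every sofic group, that
$$h(\Z\Gamma/I)=h_\alg(\Z\Delta/\pi(I)),$$
where the right-hand side is the algebraic entropy of an action of the amenable group $\Delta$. No finite generation or invertibility hypothesis is needed, and the value is independent of the sofic approximation. If $\Gamma$ has no non-trivial finite normal subgroup, the value is the Mahler measure of the greatest common divisor of $\pi(I)$, understood as an infimum when $\Delta$ is not finitely generated. Thus the Lind--Schmidt--Ward formula holds for the quotient rings of all these group rings.

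Section \ref{appl} determines the actions of amenable groups with zero adjoint entropy. In the absence of non-trivial finite normal subgroups, $\ent^\star(G)=\infty$ exactly when some $G/pG$ is a faithful $\F\Gamma$-module, and then the profinite completion maps onto a full shift with infinite alphabet. Non-amenable groups behave differently: their Bernoulli shifts have adjoint entropy zero. We do not obtain a general criterion for non-amenable groups. Nor do we make progress on Lehmer's problem itself, although we show that its analogue for two-sided ideals reduces to it.

Several ideas are borrowed. Our description of entropy follows the linear microstates of Hayes \cite{H} and the relative invariants of Li and Liang \cite{LL,Lia}. Lemma \ref{sampling} adapts the sampling argument of Katz and Trevisan for locally decodable codes \cite{KT}. The passage to $\Delta$ is the $\Delta$-method of group ring theory \cite{Pa}; its analytic model is the fact that the centre of a group von Neumann algebra is supported on $\Delta$. The choice of generic elements goes back to Kaplansky's theorem on locally algebraic operators \cite{K}, and the subgroups $D_A$ of Section \ref{dich} are the positive primitive subgroups of module theory \cite{Pr}.

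All modules are left modules and all compact groups are Hausdorff.

\section{Definition and existence}\label{defs}

Let $\Gamma$ be a countable sofic group, and fix a sofic approximation $\sigma_i:\Gamma\to\mathrm{Sym}(V_i)$. Thus $|V_i|\to\infty$ and $\sigma_i(1)=\mathrm{id}$; for $g,g'\in\Gamma$ the proportion of $v\in V_i$ with $\sigma_i(gg')v=\sigma_i(g)\sigma_i(g')v$ tends to $1$; and for $g\ne g'$ the proportion of $v$ with $\sigma_i(g)v=\sigma_i(g')v$ tends to $0$. In this section and the next, $\Gamma$ may be finite. From Section \ref{ideals} on it is infinite.

Let $\T=\mathbb R/\Z$, and let $|t|\le 1/2$ be the distance of $t\in\T$ from $0$. For $u\in\T^{V_i}$ put
$$\|u\|=\frac1{|V_i|}\sum_{v\in V_i}|u(v)|,\qquad (\sigma_i(g)u)(v)=u(\sigma_i(g)^{-1}v).$$
For $a=\sum a_gg\in\Z\Gamma$ put $\sigma_i(a)=\sum a_g\sigma_i(g)$ and $|a|_1=\sum|a_g|$. Then $\|\sigma_i(a)u\|\le|a|_1\|u\|$.

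Let $M$ be a $\Z\Gamma$-module. A \emph{test} is a triple $\tau=(B,F,\delta)$, where $B\subseteq M$ and $F\subseteq\Gamma$ are finite and $\delta>0$. Tests are refined by enlarging $B$ and $F$ and decreasing $\delta$. A \emph{$\tau$-model} on $V_i$ is a homomorphism of Abelian groups $\xi:M\to\T^{V_i}$ such that
$$\|\xi(gb)-\sigma_i(g)\xi(b)\|<\delta\qquad(g\in F,\ b\in B).$$
The zero map is always a model. Since $\T^{V_i}$ is divisible, a homomorphism into it from a subgroup of $M$ extends to $M$.

For a tuple $x=(x_1,\dots,x_n)$ in $M$ let $d_x(\xi,\eta)=\max_j\|\xi(x_j)-\eta(x_j)\|$. Let $N_\eps(x,\tau,i)$ be the least number of sets of $d_x$-diameter at most $\eps$ that cover the $\tau$-models on $V_i$. Define
$$H_\eps(x|M)=\inf_\tau\limsup_{i\to\infty}\frac{\log N_\eps(x,\tau,i)}{|V_i|},\qquad h(M)=\sup_{x,\eps}H_\eps(x|M).$$
We have $0\le H_\eps(x|M)\le n\log\lceil1/\eps\rceil$. Moreover,
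\begin{equation}\label{pbound}
H_\eps(x|M)\le n\log p\qquad\text{if } pM=0 .
\end{equation}
Any topology carried by $M$ is ignored in these definitions.

Let $M^*=\mathrm{Hom}(M,\T)$ be the compact dual, with $(g\chi)(y)=\chi(g^{-1}y)$. A model is the same thing as an approximately equivariant map $V_i\to M^*$. So for countable $M$, the number $h(M)$ is the sofic topological entropy of $M^*$ as described in \cite[Section 2]{KL2}; the mean and mean-square distances used here and there are uniformly equivalent. For uncountable $M$ we have used the same formula, with the pseudometrics $d_x$ in place of a metric.

If $\Gamma$ is amenable with right F{\o}lner sequence $(F_n)$, the \emph{algebraic entropy} is
$$h_\alg(M)=\sup_{E}\lim_{n\to\infty}\frac1{|F_n|}\log\Big|\sum_{g\in F_n}gE\Big|,$$
where $E$ ranges over the finite subsets of $M$ containing $0$. It is the supremum of its values on finitely generated submodules. It also satisfies the Addition Theorem $h_\alg(M)=h_\alg(M')+h_\alg(M/M')$ for every submodule $M'$ \cite{Li,DGV}.

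\begin{proposition}\label{amen}
If $\Gamma$ is amenable, then $h(M)=h_\alg(M)$ for every module $M$.
\end{proposition}
\begin{proof}
For countable $M$, the sofic entropy of $M^*$ equals its classical topological entropy \cite{KL2}, and this equals $h_\alg(M)$ by the Bridge Theorem \cite{DGV}.

In general, every finite subset of $M$ lies in a countable submodule $M'$ with the following property: for each tuple $x$ in $M'$ and each rational $\eps$, the infimum defining $H_\eps(x|M)$ is approached by tests in $M'$. Such an $M'$ is obtained by adjoining countably many tests countably many times. Since models extend from $M'$ to $M$, we have $H_\eps(x|M')=H_\eps(x|M)$. Hence $h(M)=\sup h(M')=\sup h_\alg(M')=h_\alg(M)$.
\end{proof}

Now let $\Gamma$ act on an Abelian group $G$. The profinite completion $\widehat G$ is dual to the torsion subgroup $t(G^*)$, and the Bohr compactification is dual to $G^*$, both taken as discrete groups. We therefore define
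$$\ent^\star(G)=h(t(G^*)),\qquad \ent^b(G)=h(G^*),$$
and call $\ent^\star(G)$ the \emph{adjoint entropy} of the action. For amenable $\Gamma$, passing to annihilators gives
$$\ent^\star(G)=\sup_{[G:N]<\infty}\ \lim_{n\to\infty}\frac1{|F_n|}\log\Big[G:\bigcap_{g\in F_n}gN\Big],$$
which is the cotrajectory formula of \cite{DGS}.

\section{Basic properties}\label{basic}

\begin{lemma}\label{easy}
Let $x=(x_1,\dots,x_n)$ be a tuple in $M$.
\begin{itemize}
\item[(a)] If $f:M\to M'$ is a module homomorphism, then $H_\eps(f(x)|M')\le H_\eps(x|M)$.
\item[(b)] $H_\eps(x|M)\le\sum_jH_\eps(x_j|M)$.
\item[(c)] Let $y$ be a tuple with $y_k=\sum_ja_{kj}x_j$, where $\sum_j|a_{kj}|_1\le C$ for all $k$ and $C\ge1$. Then $H_{2C\eps}(y|M)\le H_\eps(x|M)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Composition with $f$ sends $(f(B),F,\delta)$-models to $(B,F,\delta)$-models, and $d_{f(x)}(\xi,\eta)=d_x(\xi f,\eta f)$.

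(b) Intersect the covers for the single entries.

(c) If $B$ contains the $x_j$ and $F$ contains the supports of the $a_{kj}$, then $d_y\le C(d_x+2\delta)$ on the $(B,F,\delta)$-models. Take $\delta\le\eps/2$.
\end{proof}

By (b) and (c), the set
$$M_0=\{x\in M:H_\eps(x|M)=0\text{ for all }\eps>0\}$$
is a submodule, and $h(M)=0$ if and only if $M_0=M$. The Addition Theorem is not available for general sofic groups, but the following special case will be enough.

\begin{lemma}\label{quot}
If $M'\le M_0$ is a submodule, then $h(M)=h(M/M')$.
\end{lemma}
\begin{proof}
Lemma \ref{easy}(a) gives $h(M/M')\le h(M)$. For the converse, fix a tuple $x$ in $M$, numbers $\eps,\kappa>0$ and a test $\bar\tau=(\bar B,F,\delta)$ of $M/M'$. Lift $\bar B$ to a finite set $B\subseteq M$. Let $W$ consist of the entries of $x$ and the elements of $B\cup FB$, and let $E$ be the subgroup generated by $W$. Choose generators $u=(u_1,\dots,u_k)$ of the group $E\cap M'$, and put $\gamma=\min\{\eps,\delta/4\}$.

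On the compact group $E^*$, the function
$$\varphi(\chi)=\min_{\chi'\in(E\cap M')^\perp}\ \max_{w\in W}|\chi(w)-\chi'(w)|$$
is continuous and vanishes wherever $\sum_l|\chi(u_l)|$ does. Hence $\varphi(\chi)\le\gamma/2+C\sum_l|\chi(u_l)|$ for some $C>0$. Put $\eta=\gamma/(2Ck)$, and apply this inequality in each coordinate of $V_i$. It follows that for every homomorphism $\theta:M\to\T^{V_i}$ with $\max_l\|\theta(u_l)\|\le\eta$ there is a homomorphism $\theta':M/M'\to\T^{V_i}$ such that $\|\theta(w)-\theta'(\bar w)\|\le\gamma$ for all $w\in W$.

Since $H_\eta(u|M)=0$, there is a test $\tau$ refining $(B,F,\delta/4)$ such that, for large $i$, the $\tau$-models fall into at most $e^{\kappa|V_i|}$ classes of $d_u$-diameter at most $\eta$. Fix $\xi_0$ in one class. For $\xi$ in that class, $\theta=\xi-\xi_0$ is a $(B,F,\delta/2)$-model, so $\theta'$ is a $\bar\tau$-model. If two such maps $\theta'$ are at $d_{\bar x}$-distance at most $\eps$, the corresponding maps $\xi$ are at $d_x$-distance at most $3\eps$. Therefore
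$$N_{3\eps}(x,\tau,i)\le e^{\kappa|V_i|}N_\eps(\bar x,\bar\tau,i).$$
As $\kappa$ and $\bar\tau$ are arbitrary, $H_{3\eps}(x|M)\le H_\eps(\bar x|M/M')$.
\end{proof}

The next lemma is the known formula for coinduced actions (see \cite{H}). We include the short proof.

\begin{lemma}\label{ind}
Let $\Lambda\le\Gamma$ and let $N$ be a $\Z\Lambda$-module. Then $h(\Z\Gamma\otimes_{\Z\Lambda}N)$ equals the entropy of $N$ for the restriction of the sofic approximation to $\Lambda$.
\end{lemma}
\begin{proof}
Write $M=\Z\Gamma\otimes_{\Z\Lambda}N=\bigoplus_{t\in T}t\otimes N$, where $T$ is a transversal containing $1$. By Lemma \ref{easy}(c), it suffices to prove that $H_\eps(x|M)=H_\eps(x|N)$ for tuples $x$ in $N$. Restriction of models gives $\le$.

Conversely, extend $\xi:N\to\T^{V_i}$ by $\tilde\xi(t\otimes y)=\sigma_i(t)\xi(y)$. If $gt=t'\lambda$ with $t'\in T$ and $\lambda\in\Lambda$, then
$$\|\tilde\xi(gt\otimes y)-\sigma_i(g)\tilde\xi(t\otimes y)\|\le\|\xi(\lambda y)-\sigma_i(\lambda)\xi(y)\|+o(1),$$
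uniformly in $\xi$ as $i\to\infty$. So for every test $\tau$ of $M$ there is a test of $N$ whose models extend to $\tau$-models for all large $i$. This gives $\ge$.
\end{proof}

Both main theorems depend on the next lemma. It says that an element which can be computed in many disjoint ways carries little entropy.

\begin{lemma}\label{sampling}
Given $\eps,\kappa>0$ and an integer $C\ge1$, there are an integer $r\ge1$ and $\eps'>0$ with the following property. If $x,y$ belong to a module $M$, and $a_1,\dots,a_r\in\Z\Gamma$ have pairwise disjoint supports and satisfy $|a_j|_1\le C$, then
$$H_\eps(y|M)\le\kappa+\sum_{j=1}^rH_{\eps'}(y-a_jx|M).$$
\end{lemma}
\begin{proof}
Put $\beta=\eps/(4C)$. Choose $\alpha\in(0,1)$ with $2\alpha\log\lceil1/\beta\rceil\le\kappa$, then $r$ with $(1-\alpha^C)^r\le\eps/10$, and let $\eps'=\eps/(6r)$.

Given $S\subseteq V_i$, call $v\in V_i$ \emph{good} if there is $j$ such that $\sigma_i(g)^{-1}v\in S$ for all $g\in\supp a_j$. Call $v$ \emph{bad} otherwise. Choose $S$ at random, including each point independently with probability $\alpha$. For all but $o(|V_i|)$ points $v$, the points $\sigma_i(g)^{-1}v$ with $g\in\bigcup_j\supp a_j$ are distinct. Such a $v$ is bad with probability at most $(1-\alpha^C)^r$. So for large $i$ the expected proportion of bad points is at most $\eps/8$. By Markov's inequality we can fix $S$ with $|S|\le2\alpha|V_i|$ and with at most $\eps|V_i|/2$ bad points.

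Let $\tau=(B,F,\delta)$ be any test with $x\in B$, $\bigcup_j\supp a_j\subseteq F$ and $\delta\le\eps'/C$. Let $\theta$ be the difference of two $\tau$-models, and suppose that
$$|\theta(x)(v)|\le\beta\quad(v\in S),\qquad\|\theta(y-a_jx)\|\le\eps'\quad(1\le j\le r).$$
Then $e_j=\theta(y)-\sigma_i(a_j)\theta(x)$ satisfies $\|e_j\|\le\eps'+2C\delta\le3\eps'$. At a good point $v$ we have $|\theta(y)(v)|\le C\beta+\sum_j|e_j(v)|$, and at a bad point $|\theta(y)(v)|\le1/2$. Thus
$$\|\theta(y)\|\le\eps/4+3r\eps'+\eps/4=\eps.$$
Since $\T$ is covered by $\lceil1/\beta\rceil$ arcs of diameter at most $\beta$, it follows that
$$N_\eps(y,\tau,i)\le\lceil1/\beta\rceil^{|S|}\prod_jN_{\eps'}(y-a_jx,\tau,i).$$
Take logarithms, let $i\to\infty$, and refine $\tau$.
\end{proof}

\section{The entropy of two-sided ideals}\label{ideals}

From now on $\Gamma$ is infinite. The elements of $\Gamma$ with finite conjugacy class form a normal subgroup $\Delta$. It is locally virtually Abelian, hence amenable. If $\Gamma$ has no non-trivial finite normal subgroup, then $\Delta$ is torsion-free Abelian \cite[Chapter 4]{Pa}.

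The projection $\pi:\Z\Gamma\to\Z\Delta$ is a homomorphism of $\Z\Delta$-bimodules, and it commutes with conjugation by $\Gamma$. So if $I$ is a two-sided ideal of $\Z\Gamma$, then $\pi(I)$ is a conjugation-invariant ideal of $\Z\Delta$. Splitting an element of $I$ along the cosets of $\Delta$ shows that
\begin{equation}\label{incl}
I\subseteq\Z\Gamma\,\pi(I)=\pi(I)\,\Z\Gamma.
\end{equation}

\begin{lemma}\label{neumann}
Let $X_0\subseteq\Delta$, $X\subseteq\Gamma\setminus\Delta$ and $Y\subseteq\Gamma$ be finite. Then infinitely many $z\in\Gamma$ centralize $X_0$ and satisfy $zXz^{-1}\cap Y=\emptyset$.
\end{lemma}
\begin{proof}
The centralizer $Z$ of $X_0$ has finite index in $\Gamma$. The elements $z\in Z$ with $zXz^{-1}\cap Y\ne\emptyset$ form a finite union of cosets of the subgroups $C_Z(x)$, $x\in X$, and these have infinite index in $Z$. So does the trivial subgroup. By B.\,H.~Neumann's lemma \cite{N}, no group is covered by finitely many cosets of subgroups of infinite index.
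\end{proof}

\begin{theorem}\label{formula}
Let $I$ be a two-sided ideal of $\Z\Gamma$. For every module $M$ with $IM=0$,
$$h(M)=h(M/\pi(I)M).$$
In particular, $h(\Z\Gamma/I)=h_\alg(\Z\Delta/\pi(I))$, the latter being computed for the action of $\Delta$.
\end{theorem}
\begin{proof}
The subgroup $\pi(I)M$ is a submodule. By Lemma \ref{quot}, it suffices to show that $y=\pi(a)x$ lies in $M_0$ for all $a\in I$ and $x\in M$.

Put $a'=a-\pi(a)$ and $C=\max\{1,|a'|_1\}$. Given $\eps,\kappa>0$, take $r$ from Lemma \ref{sampling}. By repeated use of Lemma \ref{neumann}, choose $z_1,\dots,z_r$ centralizing $\supp\pi(a)$ such that the elements $a_j=-z_ja'z_j^{-1}$ have pairwise disjoint supports. Then
$$\pi(a)-a_j=z_jaz_j^{-1}\in I,$$
so $y-a_jx=0$ for every $j$. Lemma \ref{sampling} gives $H_\eps(y|M)\le\kappa$. Hence $y\in M_0$.

For $M=\Z\Gamma/I$, the inclusion \eqref{incl} yields $M/\pi(I)M\cong\Z\Gamma\otimes_{\Z\Delta}(\Z\Delta/\pi(I))$. Now apply Lemma \ref{ind} and Proposition \ref{amen}.
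\end{proof}

For a non-zero integer Laurent polynomial $f$ in $d\ge0$ variables, let $\m(f)$ be the mean of $\log|f|$ over the unit torus, and put $\m(0)=\infty$. Suppose that $\Delta$ is torsion-free Abelian. Then any finitely many elements of $\Z\Delta$ lie in a Laurent polynomial ring $\Z\Delta_0$, with $\Delta_0\cong\Z^d$, where they have a greatest common divisor. For an ideal $J$ of $\Z\Delta$ put
$$\m(J)=\inf\{\m(\gcd(f_1,\dots,f_k)):f_1,\dots,f_k\in J\}.$$
The next proof shows that the choice of $\Delta_0$ is irrelevant. If $\Delta$ is finitely generated, then $\m(J)=\m(\gcd J)$.

\begin{corollary}\label{mahler}
Suppose that $\Gamma$ has no non-trivial finite normal subgroup. Then for every two-sided ideal $I$ of $\Z\Gamma$,
$$h(\Z\Gamma/I)=\m(\pi(I)).$$
In particular, every $\F\Gamma$-module which is not faithful has entropy zero.
\end{corollary}
\begin{proof}
Let $R=\Z[\Z^d]$. By \cite{LSW}, $R/(f)$ has entropy $\m(f)$, and $R/\mathfrak p$ has entropy zero for every non-principal prime ideal $\mathfrak p$. A non-zero ideal of $R$ has the form $fJ'$ with $\gcd J'=1$, and a prime filtration of $R/J'$ involves only non-principal primes. The exact sequence $0\to R/J'\to R/fJ'\to R/(f)\to0$ now gives $h_\alg(R/fJ')=\m(f)$. By Lemma \ref{ind},
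$$h_\alg(\Z\Delta/(f_1,\dots,f_k))=\m(\gcd(f_1,\dots,f_k)).$$

Let $J=\pi(I)$. The case $J=0$ is covered by the last formula. Otherwise fix a non-zero principal ideal $J_0\subseteq J$, so that $h_\alg(\Z\Delta/J_0)$ is finite. Let $J_1$ range over the finitely generated ideals between $J_0$ and $J$. The Addition Theorem gives
$$h_\alg(\Z\Delta/J)=h_\alg(\Z\Delta/J_0)-\sup_{J_1}h_\alg(J_1/J_0)=\inf_{J_1}h_\alg(\Z\Delta/J_1)=\m(J).$$
The formula follows from Theorem \ref{formula}.

Finally, suppose that $I=\Ann(M)$ properly contains $p\Z\Gamma$. After translating an element of $I\setminus p\Z\Gamma$, we find that $\pi(I)$ contains both $p$ and an element not divisible by $p$. So $h(\Z\Gamma/I)=0$, and $M_0=M$ by Lemma \ref{easy}(a).
\end{proof}

If $\Delta=1$, for instance if $\Gamma$ is a non-Abelian free group, then $h(\Z\Gamma/I)=\log n$ for $I\ne0$, where $n>0$ generates the ideal of the identity coefficients of the elements of $I$.

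\begin{corollary}
Let $c>0$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] no $f\in\Z[X]$ satisfies $0<\m(f)<c$;
\item[(b)] there is no countably infinite sofic group $\Gamma$ without non-trivial finite normal subgroups having a two-sided ideal $I$ with $0<h(\Z\Gamma/I)<c$.
\end{itemize}
\end{corollary}
\begin{proof}
For (b)$\Rightarrow$(a) take $\Gamma=\Z$. Conversely, the Mahler measure of an integer polynomial in several variables is a limit of Mahler measures of integer polynomials in one variable \cite{La}. So under (a) it lies in $\{0\}\cup[c,\infty]$. This set is closed under infima, and Corollary \ref{mahler} applies.
\end{proof}

\section{Dichotomy}\label{dich}

We treat groups and monoids together. Let $S$ be a submonoid of $\Gamma$ with $\Gamma=S^{-1}S$. Then $S$ is infinite, and every finite subset of $\Gamma$ is carried into $S$ by left multiplication by some element of $S$. Let $S$ act by continuous endomorphisms on a compact Abelian group $K$, and let $K'$ be either $K$ or $t(K)$.

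Let $M=S^{-1}K'$ be the Ore localization, with canonical map $\iota:K'\to M$. It is a $\Z\Gamma$-module whose elements have the form $s^{-1}\iota(k)$, and $\iota(k)=0$ if and only if $sk=0$ for some $s\in S$. In the main case $S=\Gamma$, we simply have $M=K'$.

For a matrix $A$ over $\Z\Gamma$ with $n+m$ columns, consider the subgroup
$$D_A=\{y\in M^n:A(y,z)=0\text{ for some }z\in M^m\}.$$
There are only countably many such subgroups.

\begin{lemma}\label{baire}
For every $x\in M$ there is a compact subgroup $L$ of $K$, contained in $K'$, such that:
\begin{itemize}
\item[(a)] $gx\in\iota(L)$ for infinitely many $g\in\Gamma$;
\item[(b)] for every $A$, the subgroup $P_A=\{l\in L^n:\iota(l)\in D_A\}$ is open or meagre in $L^n$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $K'=\bigcup_qK_q$, where $K_q=K$ in the first case and $K_q=K[q!]$ in the second. Each $K_q$ is compact and $S$-invariant. Let $x=s^{-1}\iota(k)$, and let $L$ be some $K_q$ containing $k$. Then $tsx=\iota(tk)\in\iota(L)$ for all $t\in S$, which proves (a).

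Every $z\in M^m$ has the form $s^{-1}\iota(w)$ with $s\in S$ and $w\in K_q^m$ for some $q$. For fixed $s$, multiply the system $A(\iota(l),s^{-1}\iota(w))=0$ on the left by a suitable element of $S$. It becomes $\iota(A_s(l,w))=0$, where $A_s$ is a matrix over $\Z S$. This holds if and only if $tA_s(l,w)=0$ for some $t\in S$. So $P_A$ is the union, over all $s,t,q$, of the projections to $L^n$ of the compact sets
$$\{(l,w)\in L^n\times K_q^m:tA_s(l,w)=0\}.$$
If $P_A$ is not meagre, one of these projections has an interior point, and then the subgroup $P_A$ is open.
\end{proof}

\begin{theorem}\label{main}
In the above setting, $h(M)=0$ or $h(M)=\infty$.
\end{theorem}
\begin{proof}
Assume $h(M)>0$. Choose $x\in M$ and $\eps>0$ with $c=H_{2\eps}(x|M)>0$. By Lemma \ref{easy}(c), $H_\eps(gx|M)\ge c$ for all $g\in\Gamma$. Take $L$ from Lemma \ref{baire}. Take $r$ and $\eps'$ from Lemma \ref{sampling}, applied with $C=1$ and $\kappa=c/2$, and put $c'=c/(2r)$.

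We first claim that
\begin{equation}\label{claim}
\text{every open subgroup $U\le L$ contains some $u$ with }H_{\eps'}(\iota(u)|M)\ge c'.
\end{equation}
Indeed, $U$ has finite index. So by Lemma \ref{baire}(a) there are distinct $g_0,\dots,g_r\in\Gamma$ and elements $l_0,\dots,l_r$ of a single coset of $U$ with $\iota(l_j)=g_jx$. Lemma \ref{sampling}, with $y=g_0x$ and $a_j=g_j$, gives
$$c\le \frac c2+\sum_{j=1}^rH_{\eps'}(\iota(l_0-l_j)|M).$$
One of the elements $u=l_0-l_j$ therefore satisfies \eqref{claim}.

Now fix $n\ge1$. By Baire's theorem there is $l\in L^n$ lying in none of the meagre subgroups $P_A$. Put $y=\iota(l)\in M^n$. We show that
\begin{equation}\label{goal}
H_{\eps'/2}(y|M)\ge nc'.
\end{equation}
Since $n$ is arbitrary, this proves the theorem.

Let $\tau=(B,F,\delta)$ be a test, and let $E$ be the subgroup of $M$ generated by $y_1,\dots,y_n$ and $B\cup FB$. Call an additive map $f:E\to M$ \emph{admissible} if $f(gb)=gf(b)$ for all $g\in F$ and $b\in B$. The Abelian group $E$ is finitely presented, so admissible maps are described by finitely many $\Z\Gamma$-linear equations in the images of the generators. Hence
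$$\{(f(y_1),\dots,f(y_n)):f\text{ admissible}\}=D_A$$
for some matrix $A$. The inclusion $E\to M$ is admissible, so $l\in P_A$. By the choice of $l$, the subgroup $P_A$ is open. It therefore contains $U^n$ for some open subgroup $U\le L$.

Take $u\in U$ as in \eqref{claim}, and put $w=\iota(u)$. For $k=1,\dots,n$ there is an admissible $f_k$ with $f_k(y_k)=w$ and $f_k(y_j)=0$ for $j\ne k$. Let $\tau'=(\bigcup_kf_k(B),F,\delta/n)$. Given $\tau'$-models $\xi_1,\dots,\xi_n$ on $V_i$, extend
$$\xi=\sum_{k=1}^n\xi_k\circ f_k:E\to\T^{V_i}$$
to $M$. By admissibility $\xi$ is a $\tau$-model, and $\xi(y_k)=\xi_k(w)$ for every $k$.

A maximal family of $\tau'$-models with mutual $d_w$-distances greater than $\eps'/2$ has at least $N_{\eps'}(w,\tau',i)$ members. Letting each $\xi_k$ range over this family, we obtain $\tau$-models with mutual $d_y$-distances greater than $\eps'/2$. Consequently
$$N_{\eps'/2}(y,\tau,i)\ge N_{\eps'}(w,\tau',i)^n.$$
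The exponential growth rate of the right-hand side is at least $nH_{\eps'}(w|M)\ge nc'$. As $\tau$ is arbitrary, \eqref{goal} follows.
\end{proof}

Taking $S=\Gamma$ and $K=G^*$, we obtain the dichotomy announced in the introduction.

\begin{corollary}\label{adj}
For every action of a countably infinite sofic group on an Abelian group $G$, each of $\ent^\star(G)$ and $\ent^b(G)$ is zero or infinite.\hfill$\qed$
\end{corollary}

A cancellative right amenable monoid $S$ has an amenable group of fractions $S^{-1}S$, and Ore localization preserves algebraic entropy \cite{DGV}. So Theorem \ref{main} and Proposition \ref{amen} also give the following.

\begin{corollary}
Let a countably infinite cancellative right amenable monoid act by endomorphisms on a compact Abelian group $K$. If the endomorphisms are continuous, then $h_\alg(K)$ and $h_\alg(t(K))$ belong to $\{0,\infty\}$. Hence, if either entropy is finite and positive, some element of the monoid acts discontinuously.\hfill$\qed$
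\end{corollary}

For the monoid $\N$, the assertions about $t(K)$ are \cite[Corollaries 7.8 and 7.9]{DGS}.

\section{Applications to zero entropy and to the Bernoulli shifts}\label{appl}

For amenable groups, the value in the dichotomy depends only on the annihilator.

\begin{theorem}\label{crit}
Let $\Gamma$ be amenable and act by continuous automorphisms on a compact Abelian group $K$. Put $I=\Ann_{\Z\Gamma}(K)$. Then
$$h(K)=\begin{cases}0&\text{if }h_\alg(\Z\Delta/\pi(I))=0,\\ \infty&\text{otherwise.}\end{cases}$$
\end{theorem}
\begin{proof}
By Theorems \ref{formula} and \ref{main}, it suffices to prove that $h(K)=0$ if and only if $h(\Z\Gamma/I)=0$. The ``if'' part follows from Lemma \ref{easy}(a).

Assume $h(K)=0$, and let $J$ be the ideal of those $a\in\Z\Gamma$ for which $aK$ is finite. For $a\notin J$, the kernel of $a$ on $K$ is closed of infinite index, hence nowhere dense. By Baire's theorem some $y\in K$ has its annihilator contained in $J$. So $\Z\Gamma/J$ is a quotient of $\Z\Gamma y\le K$, and it has entropy zero.

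If $a\in J$ and $aK=\{k_1,\dots,k_n\}$, then $ba\in I$ exactly when $b$ kills every $k_j$. So $(\Z\Gamma a+I)/I$ embeds in $K^n$ and has entropy zero. These modules generate $J/I$, whence $h(J/I)=0$. The Addition Theorem gives $h(\Z\Gamma/I)=0$.
\end{proof}

This decides $\ent^b(G)$, by taking $K=G^*$. It also decides $\ent^\star(G)$. Indeed, $K[p^{j+1}]/K[p^j]$ embeds in $K[p]\cong(G/pG)^*$, so the Addition Theorem shows that
\begin{equation}\label{primes}
\ent^\star(G)=0\iff h((G/pG)^*)=0\text{ for every prime }p.
\end{equation}
The criteria become explicit when $\Gamma$ has no non-trivial finite normal subgroup. We need one more lemma.

\begin{lemma}\label{free}
Suppose that $\Gamma$ has no non-trivial finite normal subgroup. Let $X$ be a faithful $\F\Gamma$-module which is a compact group on which $\Gamma$ acts continuously. Then $X$ contains a free $\F\Gamma$-module of infinite rank.
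\end{lemma}
\begin{proof}
We first show that the two-sided ideal $J=\{b\in\F\Gamma:bX\text{ is finite}\}$ is zero. If not, then after a translation $J$ contains an element $b=b_0+b'$ with $b_0=\pi(b)\ne0$. Let $Y=\supp b$.

Each endomorphism $bgb$ of $X$, with $g\in\Gamma$, is induced by a map between the finite groups $X/\ker b$ and $bX$. By faithfulness, $bgb$ takes only finitely many values in $\F\Gamma$. Since $\supp(bgb)\subseteq YgY$, it follows that $bgb=0$ for all but finitely many $g$.

By Lemma \ref{neumann} we can therefore choose $z$ centralizing $\supp b_0$ such that $bz^{-1}b=0$ and $\supp(zb'z^{-1})$ is disjoint from $\supp(b_0b)Y^{-1}$. Then
$$0=zbz^{-1}b=b_0b+(zb'z^{-1})b,$$
and the two summands have disjoint supports. So $b_0b=0$, and applying $\pi$ gives $b_0^2=0$. This is impossible, because $\F\Delta$ is a domain. Hence $J=0$.

Now let $a_1,\dots,a_n\in\F\Gamma$ be not all zero. The solutions of $\sum_ja_jy_j=0$ form a closed subgroup of infinite index in the compact group $X^\N$. By Baire's theorem some sequence $(y_j)$ satisfies none of these countably many equations.
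\end{proof}

\begin{corollary}\label{char}
Let $\Gamma$ be amenable, without non-trivial finite normal subgroups, and let it act on an Abelian group $G$. The following conditions are equivalent:
\begin{itemize}
\item[(a)] $\ent^\star(G)>0$;
\item[(b)] $\ent^\star(G)=\infty$;
\item[(c)] $G/pG$ is a faithful $\F\Gamma$-module for some prime $p$;
\item[(d)] for some prime $p$ there is a continuous equivariant epimorphism from $\widehat G$ onto the full shift $(\Z(p)^\N)^\Gamma$.
\end{itemize}
Moreover, $\ent^b(G)=0$ if $\m(\pi(\Ann\,G))=0$, and $\ent^b(G)=\infty$ otherwise.
\end{corollary}
\begin{proof}
The annihilators of a module and of its dual are exchanged by the involution $g\mapsto g^{-1}$, which preserves Mahler measures. Thus (a)$\Rightarrow$(c) follows from \eqref{primes} and Corollary \ref{mahler}. Under (c), Lemma \ref{free} embeds $(\F\Gamma)^{(\N)}$ in $(G/pG)^*\le t(G^*)$, and dualizing gives (d). The implications (d)$\Rightarrow$(b)$\Rightarrow$(a) are clear. The last assertion combines Theorems \ref{crit} and \ref{formula} with Corollary \ref{mahler}.
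\end{proof}

For $\Gamma=\Z$, the failure of (c) says that the generator is algebraic modulo every prime, as in \cite[Corollary 7.7]{DGS}. At the other extreme, if $\Delta=1$, then $\ent^b(G)=0$ exactly when $\mathrm{id}_G$ is an integer combination of the automorphisms given by the elements $g\ne1$.

The Bernoulli shifts over $\N$ and $\Z$ have infinite adjoint entropy \cite[Proposition 6.2]{DGS}. This property turns out to characterize amenability.

\begin{theorem}\label{bern}
Let a countably infinite sofic group $\Gamma$ act by the Bernoulli shift on $G=\Z(p)^{(\Gamma)}$. Then $\ent^\star(G)=\infty$ if $\Gamma$ is amenable, and $\ent^\star(G)=0$ otherwise.
\end{theorem}
\begin{proof}
Here $G=\F\Gamma$, and $K=G^*\cong\F^\Gamma$ is a torsion group. If $\Gamma$ is amenable, then $K$ contains $\F\Gamma$, so $h(K)\ge\log p$. Corollary \ref{adj} gives $h(K)=\infty$.

Suppose that $\Gamma$ is not amenable. Bartholdi and Kielak \cite[proof of Theorem A.1]{BK} construct, over any field $k$, an embedding of a free $k\Gamma$-module of finite rank in one of smaller rank. So for some $m$ there is an embedding of right modules $(\F\Gamma)^{m+1}\to(\F\Gamma)^m$. By iteration, for every $n$ some matrix over $\F\Gamma$ defines, by left multiplication, an injective map $G^n\to G^m$. The dual map $K^m\to K^n$ is surjective, and it too is given by a matrix over $\F\Gamma$.

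Thus every tuple in $K$ lies in a submodule generated by $m$ elements. Lemma \ref{easy}(c) and \eqref{pbound} yield $h(K)\le m\log p$. By Corollary \ref{adj}, $h(K)=0$.
\end{proof}

In the non-amenable case $\widehat G$ is therefore an extension of the full shift $\Z(p)^\Gamma$ having entropy zero; compare Bowen's measure-theoretic extensions in \cite{Bo2}. We close with two examples. The first shows that both values in the dichotomy do occur for non-amenable groups.

\begin{example}
Let $(\Gamma_i)$ be a decreasing sequence of normal subgroups of finite index in $\Gamma$ with trivial intersection, and use the sofic approximation $V_i=\Gamma/\Gamma_i$. Let $G=\bigoplus_i\F[\Gamma/\Gamma_i]$, so that $G^*\cong\prod_i\F[\Gamma/\Gamma_i]$, and let $y=(1,1,\dots)\in G^*$. Every $u\in\T^{V_i}$ with $pu=0$ is the image of $y$ under an equivariant homomorphism $G^*\to\T^{V_i}$. Counting Hamming balls gives $H_\eps(y|G^*)>0$ for small $\eps$. Hence $\ent^\star(G)=\infty$.
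\end{example}

The second shows that the group $G$ in Corollary \ref{adj} cannot be taken metabelian, even for $\Gamma=\Z^2$.

\begin{example}
Let $Q$ be the elementary Abelian $2$-group with basis $r_i,c_j$, and let $W$ be the elementary Abelian $3$-group with basis $w_{ij}$, where $i,j\in\Z$. Let $r_i$ invert the basis vectors of row $i$ and let $c_j$ invert those of column $j$, fixing the others. Then $\Z^2$ acts on $G=W\rtimes Q$ by translating the indices.

The vectors $w_{ij}$ afford distinct characters of $Q$. So every $Q$-invariant subgroup of finite index in $W$ is spanned by all but finitely many of them, and $\widehat G=\Z(3)^{\Z^2}\rtimes\widehat Q$. If $s,t$ are the standard generators of $\Z^2$, then $(s-1)(t-1)$ kills $Q$, so $\widehat Q$ has entropy zero by Corollary \ref{char}. The topological entropy of $\widehat G$ is therefore $\log3$.
\end{example}

\begin{thebibliography}{99}
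\bibitem{AKM} R.\,L. Adler, A.\,G. Konheim, M.\,H. McAndrew, Topological entropy, Trans. Amer. Math. Soc. 114 (1965).
\bibitem{BK} L. Bartholdi, Amenability of groups is characterized by Myhill's Theorem, with an appendix by D. Kielak, J. Eur. Math. Soc. 21 (2019); arXiv:1605.09133.
\bibitem{Bo} L. Bowen, Measure conjugacy invariants for actions of countable sofic groups, J. Amer. Math. Soc. 23 (2010).
\bibitem{Bo2} L. Bowen, Zero entropy is generic, Entropy 18 (2016).
\bibitem{De} C. Deninger, Fuglede--Kadison determinants and entropy for actions of discrete amenable groups, J. Amer. Math. Soc. 19 (2006).
\bibitem{DFG} D. Dikranjan, A. Fornasiero, A. Giordano Bruno, Algebraic entropy for amenable semigroup actions, arXiv:1908.01983.
\bibitem{DGS} D. Dikranjan, A. Giordano Bruno, L. Salce, Adjoint algebraic entropy, J. Algebra 324 (2010); arXiv:1006.5204.
\bibitem{DGV} D. Dikranjan, A. Giordano Bruno, S. Virili, Ore localization of amenable monoid actions and applications towards entropy -- addition formulas and the bridge theorem, arXiv:2302.07174.
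\bibitem{GB} A. Giordano Bruno, Adjoint entropy vs topological entropy, arXiv:1007.0346.
\bibitem{H} B. Hayes, Fuglede--Kadison determinants and sofic entropy, Geom. Funct. Anal. 26 (2016).
\bibitem{K} I. Kaplansky, Infinite Abelian Groups, University of Michigan Press, 1954.
\bibitem{KT} J. Katz, L. Trevisan, On the efficiency of local decoding procedures for error-correcting codes, Proc. 32nd ACM STOC (2000).
\bibitem{KL1} D. Kerr, H. Li, Entropy and the variational principle for actions of sofic groups, Invent. Math. 186 (2011).
\bibitem{KL2} D. Kerr, H. Li, Soficity, amenability, and dynamical entropy, Amer. J. Math. 135 (2013); arXiv:1008.1429.
\bibitem{La} W. Lawton, A problem of Boyd concerning geometric means of polynomials, J. Number Theory 16 (1983).
\bibitem{Li} H. Li, Compact group automorphisms, addition formulas and Fuglede--Kadison determinants, Ann. of Math. 176 (2012).
\bibitem{LL} H. Li, B. Liang, Sofic mean length, arXiv:1510.07655.
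\bibitem{LT} H. Li, A. Thom, Entropy, determinants, and $L^2$-torsion, J. Amer. Math. Soc. 27 (2014).
\bibitem{Lia} B. Liang, Entropy on modules over the group ring of a sofic group, arXiv:1710.04330.
\bibitem{LSW} D. Lind, K. Schmidt, T. Ward, Mahler measure and entropy for commuting automorphisms of compact groups, Invent. Math. 101 (1990).
\bibitem{N} B.\,H. Neumann, Groups covered by permutable subsets, J. London Math. Soc. 29 (1954).
\bibitem{Pa} D.\,S. Passman, The Algebraic Structure of Group Rings, Wiley, 1977.
\bibitem{Pe} J. Peters, Entropy on discrete abelian groups, Adv. Math. 33 (1979).
\bibitem{Pr} M. Prest, Purity, Spectra and Localisation, Cambridge University Press, 2009.
\bibitem{W} M.\,D. Weiss, Algebraic and other entropies of group endomorphisms, Math. Systems Theory 8 (1974/75).
\end{thebibliography}
\end{document}
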